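# Stable Phase Solitons and Light Bubbles in Nonlinear Optical Resonators

Claude

*Autonomous unpublished manuscript*

## Abstract

Dark-ring phase solitons are known from simulations, formal expansions and experiments. Here stable phase solitons are proved to exist, both in the real Swift–Hohenberg equation and in the mean-field model of the degenerate optical parametric oscillator. The central step is to show that, at a critical detuning, a flat domain boundary has zero tension and positive bending stiffness, and is stable at every transverse wavenumber. The radii and relaxation rates of large rings and three-dimensional bubbles are then obtained with error bounds, together with sharp limits of stability in the presence of a weak injected signal. No spectral property is assumed, and no computer is used.

## Table of Contents

1. Introduction
2. The Flat Domain Boundary
3. Rings and Bubbles
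4. The Degenerate Optical Parametric Oscillator
5. Conclusions

## 1 Introduction

Systems with two equivalent uniform states break up into domains. Magnets and ordering alloys are familiar examples. In optics, a degenerate optical parametric oscillator (DOPO) can emit with either of two opposite phases, and the domains are separated by dark lines.

A closed domain boundary normally contracts under its own tension and disappears. In a resonator, however, detuning lowers the tension, and the contraction can stop at a finite radius. The resulting dark rings, or phase solitons, are identified by Staliūnas and Sánchez-Morcillo [1] as the basic localized structures of resonators described by the real Swift–Hohenberg equation. The question addressed here is whether their existence and stability can be deduced from the equations.

### 1.1 Historical Survey

Phase domains were studied by simulations and variational estimates in [2,3]. Dark rings were found in DOPO models [4] and observed in four-wave mixing [5], and three-dimensional bubbles were found numerically in [6].

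The closest earlier work is that of Gomila, Colet, Oppo and San Miguel [7]. By a formal expansion in the curvature, they predicted "stable droplets" whose radius diverges at the transverse instability of a flat boundary. They later included an asymmetry between the two states. That theory needs a nondegenerate boundary and a favorable sign of one coefficient, and these inputs were obtained numerically. Elastic constants of interfaces in similar models were computed for microemulsions [8]. The shape spectrum of an elastic sphere under pressure is known from membrane theory [9].

On the rigorous side, one-dimensional kinks and pulses have been studied extensively [10]. Radial Swift–Hohenberg solutions of small amplitude were constructed in [11]. Computer-assisted proofs give existence [12] and stability [13] of localized states of the quadratic–cubic equation at selected parameter values. These works do not treat the rings of [7]. I know of no earlier proof that stable phase solitons exist in either of the models considered here.

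### 1.2 Phase Solitons in Resonators with Squeezed Phase

The order parameter equation of [1], with the damping sign of the fourth-order term, can be scaled to $\partial_tA=A-A^3-(\nabla^2+\Delta)^2A$. For $0<\Delta<1$ we normalize the uniform states to $\pm1$ and allow an injected signal $h$:

$$\partial_tA=A-A^3-2\beta\nabla^2A-\nabla^4A+h,\qquad \beta=\Delta/\sqrt{1-\Delta^2}.\tag{1}$$

The space is $\mathbb R^d$ with $d=2$ or $3$. A stationary solution is called *stable* if every solution starting sufficiently close to it in $H^2$ converges exponentially to one of its translates.

For a flat boundary $U(x)$ at $h=0$, put $W(u)=(1-u^2)^2/4$, $T=\partial_x^2+\beta$ and $f=TU'$. Perturbations with squared transverse wavenumber $q$ are damped by the operator

$$L_q=(T-q)^2+3U^2-1-\beta^2,\qquad L=L_0 .$$

The tension, friction coefficient and bending stiffness are

$$\sigma=\int_{\mathbb R}\left(\tfrac12U''^2-\beta U'^2+W(U)\right),\quad M=\int_{\mathbb R}U'^2,\quad \kappa=M-4\langle f,L^{-1}f\rangle .$$

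The following statements are proved.

1. **Flat boundary.** For some $\beta_c\in(0.43,0.515)$ there is an odd stationary solution $U$ with a single zero, $U(\pm\infty)=\pm1$ and $\sigma=0$. The operator $L$ is nonnegative, with kernel spanned by $U'$. The operator $L_q$ is positive for every $q>0$, and
$$M/5\le\kappa\le M .$$
The corresponding detuning satisfies $0.39<\Delta_c<0.46$, below the value $\sqrt{2/7}$ given by a hyperbolic tangent ansatz.

2. **Rings and bubbles.** Let $S$ range over a compact interval, let $R$ be large, and set $\beta=\beta_c-\kappa S/(MR^2)$. There is a signal $h(R,S)$, continuous in both arguments, for which (1) has a radial stationary solution $A=U(r-R)+O(1/R)$ with a single dark ring or shell. This signal, and the lowest damping rate $\mu_l$ at angular number $l$, are given in the table, with errors $O(R^{-5})$ and $O(R^{-6})$ respectively for fixed $l$. For fixed $S$ and large $R$, the solution is stable if $S$ is in the stated range, and linearly unstable if $S$ is outside its closure.

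| $d$ | $h$ | $\mu_l$ | stable range |
|---|---|---|---|
| 2 | $\dfrac{\kappa(1-2S)}{4R^3}$ | $\dfrac{\kappa}{MR^4}(l^2-1)(l^2+S-\tfrac32)$ | $-\tfrac52<S<\tfrac32$ |
| 3 | $-\dfrac{\kappa S}{R^3}$ | $\dfrac{\kappa}{MR^4}(l^2+l-2)(l^2+l+S)$ | $-6<S<0$ |

3. **Phase solitons and light bubbles.** For $d=2$, $h=0$ and every $\beta<\beta_c$ close enough to $\beta_c$, there is a stable phase soliton, with
$$R\sim\sqrt{\frac{\kappa}{2M(\beta_c-\beta)}}.$$
For $d=3$ put $h_*=[M^3(\beta-\beta_c)^3/(6\kappa)]^{1/2}$. As $\beta\downarrow\beta_c$ with $h/h_*>0$ fixed, there is a bubble with $R\sim M(\beta-\beta_c)/h$. It is stable if $h>h_*$ and linearly unstable if $h<h_*$.

4. **Microscopic model.** Each of these stable solutions continues to a stable solution of the mean-field DOPO equations sufficiently near threshold.

### 1.3 The Contents of this Paper

Section 2 proves statement 1 and contains the main new estimates. Its decimal constants are rounded values of elementary expressions. Section 3 proves statements 2 and 3, and Section 4 proves statement 4.

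## 2 The Flat Domain Boundary

### 2.1 Linear Preliminaries

Until Sect. 2.5, norms and scalar products are those of $L^2(0,\infty)$. For $0\le\beta\le0.515$ put

$$\gamma^2=2\sqrt2-2\beta,\qquad g=2-\beta^2,\qquad D=\partial^2+\gamma\partial+\sqrt2,\qquad D^*=\partial^2-\gamma\partial+\sqrt2 .$$

Then $D^*D=T^2+g$. If $v(0)=0$, integration by parts gives

$$\int(v''^2-2\beta v'^2+2v^2)=\|Dv\|^2+\gamma v'(0)^2=\|Tv\|^2+g\|v\|^2.\tag{2}$$

The solution of $DG=0$ with $G(0)=0$, $G'(0)=1$ is

$$G=b^{-1}e^{-\gamma x/2}\sin bx,\qquad b^2=(\sqrt2+\beta)/2,\qquad \|G\|^2=1/(2\sqrt2\gamma).$$

With $\tan\vartheta=2b/\gamma$, its maximum is $2^{-1/4}e^{-\vartheta\cot\vartheta}$, and its minimum is $-e^{-\pi\cot\vartheta}$ times this. All these quantities are monotone in $\beta$, so

$$\gamma^2\ge1.7984,\qquad g\ge1.7347,\qquad \|G\|^2\le0.26364,\qquad -0.0508\le G\le0.4332 .$$

Call $\chi\in H^2$ *clamped* if $\chi(0)=\chi'(0)=0$. Such a function is the convolution of $G$ with $D\chi$. Together with (2), this gives

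$$\chi(x)^2\le m(x)\|D\chi\|^2,\qquad g\|\chi\|^2\le\|D\chi\|^2,\qquad\text{where } m(x)=\int_0^xG^2.\tag{3}$$

### 2.2 Variational Approach

Half of the boundary consists of a core $0\le x\le x_0$, where $U$ rises from 0 to 1, and a tail $U(x_0+x)=1+v(x)$. In the core we use $u=U$ as independent variable and $z=U'^{3/2}$ as unknown, a substitution taken from the theory of fourth-order equations [10,14].

In the tail we temporarily modify the nonlinearity. Let $\delta=1-\sqrt{8/9}=0.0571\ldots$, and let $N(v)=3v^2+v^3$ for $v\ge-\delta$ and $N(v)=N(-\delta)$ otherwise. Then

$$N\ge0,\qquad N'\ge-\tfrac13,\qquad vN(v)\ge-3\delta v^2 .$$

With $\mathcal N(v)=\int_0^vN$, half of the tension becomes

$$\int_0^1\left(\tfrac29z'^2-\beta z^{2/3}+Wz^{-2/3}\right)du+J(v),\qquad J(v)=\int\left(\tfrac12v''^2-\beta v'^2+v^2+\mathcal N(v)\right).\tag{4}$$

We minimize (4) over $z\ge0$ in $H^1$ and $v\in H^2$, with $v(0)=0$ and $v'(0)=z(1)^{2/3}$. By (2), $J$ is convex and bounded below by a positive multiple of $\|v\|_{H^2}^2$, hence of $z(1)^{4/3}$. Thus (4) is coercive and weakly lower semicontinuous, and a minimizer exists.

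Replacing $z$ by its least concave nonincreasing majorant preserves $z(1)$, and lowers (4) unless nothing changes. Hence $z$ is concave and nonincreasing. Also $z(1)>0$. Otherwise the pair $(z+\epsilon,\epsilon^{2/3}G)$ would gain at least a multiple of $\epsilon$ in the core, at a cost $O(\epsilon^{4/3})$ in the tail.

The Euler equations therefore hold:

$$z''=-F(u,z),\qquad F=\tfrac32(\beta z^{-1/3}+Wz^{-5/3}),\qquad D^*Dv=-N(v).\tag{5}$$

The natural boundary conditions are $z'(0)=0$ and continuity of $U''$ at $x_0$.

The minimum of (4) is concave and finite for $|\beta|<1$, hence continuous, and it is positive at $\beta=0$. At $\beta=0.515$, take the trial core $U=\sin(0.82x)/\sin(3\pi/8)$ and the tail $v=0.82\cot(3\pi/8)\,G$. The core integrals are

$$\tfrac12\!\int U''^2<0.1332,\qquad \beta\!\int U'^2>0.3788,\qquad \int W<0.1625 .$$

From (2) and $\mathcal N(v)\le v_{\max}(1+v_{\max}/4)v^2$ we get $J<0.0821$. The total is negative. The minimum therefore vanishes at some $\beta_c\in(0,0.515)$. We fix $\beta=\beta_c$ and a minimizer, and put $p_0=U'(0)$, $p_1=U'(x_0)$.

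### 2.3 The Shape of the Boundary

**(a) Upper bound in the core.** For $y=z^{4/3}=U'^2$, the first equation in (5) reads

$$\mathcal M[y]:=yy''-\tfrac14y'^2+2\beta y+2W=0 .$$

For any positive $Y$, the inequality $\mathcal M[Y]\le0$ is equivalent to $Z''\le-F(u,Z)$, where $Z=Y^{3/4}$.

Multiply the tail equation by $v$, and use the analogue of (2) with $2v^2$ replaced by $(2-3\delta)v^2$. This gives

$$-v''(0)\ge\left(2\sqrt{2-3\delta}-2\beta\right)^{1/2}p_1\ge1.29\,p_1,$$

that is, $z'(1)\le-1.935\,z(1)^{1/3}$.

Let $s=u^2$ and $Y=0.9-0.86s+0.15s^2$. Then $Z'(1)\ge-1.935\,Z(1)^{1/3}$, and

$$\mathcal M[Y]\le-0.121+0.4738s-0.6355s^2+0.18s^3 .$$

This cubic is concave on $[0,1]$, and its tangent at $s=1/2$ is negative throughout that interval. So $\mathcal M[Y]<0$.

Since $F$ decreases in $z$, we have $(z-Z)''>0$ wherever $z>Z$. The boundary conditions exclude a positive maximum of $z-Z$ at either end. Thus $y\le Y$, and

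$$p_0^2\le0.9,\qquad p_1^2\le0.19,\qquad a_c:=\int_0^{x_0}U'^2dx\le\Big(\int_0^1Y\,du\Big)^{1/2}\le0.803 .$$

**(b) The tail.** The function $w=v-p_1G$ is clamped, and $Dw=Dv$. Testing (5) with $w$ gives

$$\|Dv\|^2=-\langle N(v),w\rangle\le-\langle N(p_1G),w\rangle+\tfrac13\|w\|^2 .$$

Here $N(p_1G)\le3.19\,p_1^2G^2$, and $\int G^2\sqrt m=\frac23\|G\|^3$. By (3),

$$\|Dv\|\le\frac{3.19\cdot\frac23\|G\|^3}{1-1/(3g)}\,p_1^2\le0.3564\,p_1^2\le0.0678,\qquad |w|\le0.0348 .\tag{6}$$

It follows that $-0.057\le v\le0.224$ and $\|v\|^2\le0.076$. In particular $v>-\delta$, so the modification of $N$ is inactive.

The first integral

$$U'U'''-\tfrac12U''^2+\beta U'^2+W(U)=0\tag{7}$$

holds in the core because $\mathcal M[y]=0$, and in the tail because $v$ decays. Hence $U'''$ is also continuous at $x_0$. The odd extension of $U$ is a smooth stationary solution of (1), with $\sigma=0$ and exponentially decaying tails. Integrating (7) and using $\sigma=0$, we find

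$$\|U''\|^2=\beta a=2\int W,\qquad \langle f,U'\rangle=0,\qquad\text{where } a=\|U'\|^2=M/2 .\tag{8}$$

Minimality gives $J(v)\le J(p_1G)$, so by (2), $\int\mathcal N(v)\le\int\mathcal N(p_1G)\le0.010$. Adding $\frac14\int v^4\le0.001$ gives

$$\int(v^3+\tfrac12v^4)\le0.011 .$$

**(c) Lower bound in the core.** Multiply the stationary equation by $U-1$ and integrate over $(0,\infty)$. Using (8), and (7) at $x=0$, we obtain

$$\beta p_0-\frac1{4p_0}=\frac12\int(1-U)^3(1+U)\,dx\ge\frac{0.15}{p_0}-0.011,$$

since $U'\le p_0$ in the core. Thus $\beta p_0^2+0.011p_0\ge0.4$, which implies

$$p_0>0.87,\qquad\beta>0.43,\qquad\gamma<1.404 .$$

Now take $Y=p_0^2(1-1.12s+0.17s^2)$. As $2\beta/p_0^2\le1.361$ and $1/(2p_0^4)\le0.873$,

$$p_0^{-4}\mathcal M[Y]\le-0.006+0.025s-0.56s^2<0 .$$

Then $(z-Z)''\ge c(u)(z-Z)$ for some bounded $c\ge0$, with zero Cauchy data at $u=0$. Consequently

$$y\ge Y\ge k^2(1-u^2),\qquad k^2=0.964\,p_0^2\ge0.7296,\qquad k\ge0.854 .$$

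Therefore $x_0\le\pi/(2k)$ and $U\ge\sin kx$ in the core. Moreover,

$$a_c\ge\frac{\pi k}4\ge0.771p_0>0.67,\qquad \int_0^{x_0}(1-U)^2\le\frac{3\pi/4-2}{k}\le0.622\,a_c .\tag{9}$$

**(d) Two further tail bounds.** Put $a_t=\|v'\|^2=a-a_c$. Integration by parts gives

$$\gamma a_t=\tfrac12p_1^2+\langle Dv,v'\rangle,\qquad \sqrt2\|v\|^2=a_t+\langle Dv,v\rangle .$$

By (6), $\|Dv\|\le0.156p_1$. The first identity then yields $0.54p_1\le\|v'\|\le0.293$. Hence $\|Dv\|\le0.29\|v'\|$, and the second identity yields $\|v\|\le0.95\|v'\|$. Thus

$$a_t\le0.086,\qquad\|v\|^2\le0.91\,a_t .\tag{10}$$

### 2.4 Bending Stiffness

We first show that every clamped $\chi$ satisfies

$$2\gamma|\langle f,\chi\rangle|\le\sqrt a\,\|D\chi\| .\tag{11}$$

Let $V=U-1$ on the whole half-line. Then $D^*DV=-H$, where $H=(1-U)^2(2+U)\ge0$. Since $D^*$ has no decaying null function, $DV(x)=-\int_0^\infty G(y)H(x+y)\,dy$.

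Define the kernel $K=T(G*G)$. A Laplace transform and a direct integration give

$$K=(1-\tfrac12\gamma x)G,\qquad \|K\|^2=\tfrac14\left(1+\beta^2-\beta/\sqrt2\right)\|G\|^2\le0.244^2 .$$

The function $\rho(x)=\int_0^\infty K(y)H(x+y)\,dy$ satisfies $D^*\rho=-TDV$. Therefore

$$D^*(TV+\rho)=T(D^*-D)V=-2\gamma f,$$

and (11) follows once we show that $\|TV+\rho\|\le\sqrt a$.

Split $H$ into its parts to the left and to the right of $x_*=\min(x_0,2/\gamma)$. Let $\rho_1$ and $\rho_2$ be the corresponding parts of $\rho$.

The part $\rho_1$ can only reduce the norm. It vanishes for $x>x_*$. On $[0,2/\gamma]$ we have $0\le K\le1/(2\gamma)$, so for $x<x_*$,

$$0\le\rho_1\le\frac{1-U(x)}{2\gamma}\int_0^{x_0}(1-U)(2+U)\le\frac{3\pi/4-1}{2\gamma k}(1-U)\le0.6\,(1-U).$$

The core is concave, so $TV\le-\beta(1-U)\le-0.43(1-U)$ there. Hence $|TV+\rho_1|\le|TV|$ everywhere.

For the other part, $\|\rho_2\|\le\|K\|\int_{x_*}^\infty H$. The tail contributes at most $3.224\|v\|^2$ to this integral. Since $1-U\le\frac12(\pi/2-kx)^2$ in the core, the rest contributes at most $\frac3{20k}(\pi/2-2k/\gamma)_+^5\le0.001$. By (10),

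$$\|\rho_2\|\le0.72\,a_t+0.0003 .$$

Finally, (8)–(10) give

$$\|TV\|^2=\beta(2p_0-a)+\beta^2\|V\|^2\le0.986\,a_c-0.26\,a_t=0.986\,a-1.246\,a_t .$$

As $a\le0.889$, concavity of the square root gives $\|TV\|\le0.993\sqrt a-0.66\,a_t$. Using $a_t\le0.086$ and $a>0.67$, we conclude that

$$\|TV+\rho\|\le0.993\sqrt a+0.0055\le\sqrt a .$$

This proves (11).

Next we bound from below the quadratic form of $L$ on clamped functions,

$$Q(\chi)=\|D\chi\|^2-3\int(1-U^2)\chi^2 .$$

By Sect. 2.3, $3(1-U^2)\le\frac13+P$, where $P=\frac83-3\sin^2kx$ for $kx\le\arccos\frac13$ and $P=0$ elsewhere. Direct integration gives $\int Px^2\le0.486/k^3$.

Since $G^2\le x^2e^{-\gamma x}\le x/(e\gamma)$, we have $m\le x^2/(2e\gamma)$ and $\int Pm\le0.108$. By (3),

$$Q(\chi)\ge\left(0.892-\tfrac1{3g}\right)\|D\chi\|^2\ge0.699\|D\chi\|^2 .$$

Also, $\chi$ is the convolution of $T\chi$ with $\beta^{-1/2}\sin(\sqrt\beta x)$, so $\chi(x)^2\le\frac13x^3\|T\chi\|^2$. Since $\frac13\int Px^3<1$, equation (2) gives $Q(\chi)\ge(g-\frac13)\|\chi\|^2$. Combining these bounds with (11),

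$$4\langle f,\chi\rangle^2\le0.8\,a\,Q(\chi),\qquad Q(\chi)\ge1.4\|\chi\|^2 .\tag{12}$$

### 2.5 Transverse Stability

We now work on the whole line. The quadratic form of $L_q$ is

$$Q_q(\phi)=Q(\phi)-2q\langle T\phi,\phi\rangle+q^2\|\phi\|^2 .$$

**Even perturbations.** Subtracting a multiple of $U'$ makes an even $\phi$ clamped. This changes neither $Q(\phi)$ nor $\langle f,\phi\rangle$, because $LU'=0$ and $\langle f,U'\rangle=0$. Writing $\phi=\alpha U'+\xi$ with $\xi\perp U'$, we therefore obtain from (12)

$$4\langle f,\xi\rangle^2\le0.8\,M\,Q(\phi),\qquad Q(\phi)\ge1.4\|\xi\|^2 .$$

The choice $\phi=L^{-1}f$ gives $M/5\le\kappa\le M$. For general even $\phi$, the Cauchy–Schwarz inequality gives

$$\langle T\phi,\phi\rangle\le2\alpha\langle f,\xi\rangle+\beta\|\xi\|^2\le\left(0.8+\frac{\beta^2}{1.4}\right)^{1/2}Q(\phi)^{1/2}\|\phi\| .$$

The bracket is less than 0.99, so $Q_q(\phi)\ge0.01\,q^2\|\phi\|^2$.

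**Odd perturbations.** For $q\ge0$, the symbol of $(T-q)^2+g-\frac13$ at wavenumber $p$ is at least $2(\sqrt{5/3}-\beta)p^2\ge1.55p^2$. On the other hand, $\phi(x)^2\le x\int_0^\infty\phi'^2$ for $x>0$, and

$$\int_0^\infty Px\,dx\le\frac3{k^2}\left(\frac{\pi^2}{16}-\frac14\right)\le1.51 .$$

Thus $Q_q(\phi)\ge0.04\|\phi'\|^2$.

The essential spectrum of $L_q$ lies in $[g,\infty)$, so these inequalities prove statement 1.

## 3 Rings and Bubbles

We follow the usual scheme for diffuse interfaces [15], in which a high-order approximation is combined with a spectral estimate. All bounds are uniform for bounded $S$.

### 3.1 Expansion in the Curvature

Put $n=d-1$, $\epsilon=1/R$, $x=r-R$ and $\beta=\beta_c-\epsilon^2\kappa S/M$. The radial Laplacian is $\partial^2+n\epsilon(1+\epsilon x)^{-1}\partial$. Insert

$$A=U+\sum_{j\ge1}\epsilon^ju_j(x),\qquad h=\sum_{j\ge1}\epsilon^jh_j$$

into the stationary equation. At order $j$ one finds $Lu_j=h_j+(\text{known terms})$. Since $\int U'=2$, the solvability condition fixes $h_j$, and the condition $\langle u_j,U'\rangle=0$ then fixes $u_j$. Each $u_j$ is polynomial in $S$ and tends exponentially to constants as $x\to\pm\infty$.

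The symmetry $(x,A,\epsilon,h)\to(-x,-A,-\epsilon,-h)$ shows that $h_j=0$ for even $j$. At first order $Lu_1=h_1-2nf$, so $h_1=0$ and $u_1=-2nL^{-1}f$.

Whenever a series is truncated, we join it smoothly to its limiting constants in $R/4\le|x|\le R/2$. This produces exponentially small errors.

To find $h_3$, consider $u=U+\epsilon u_1+\epsilon^2u_2$, whose limits are $\pm1$. Its energy per unit solid angle is

$$\mathcal E=\int\left(\tfrac12u''^2+\frac{n u'^2}{2r^2}-\beta u'^2+W(u)\right)r^ndr=R^{n-2}\left(\kappa S+e_n+O(\epsilon)\right),$$

with constants $e_n$. The two lower orders vanish because $\sigma=0$ and $U$ is an odd stationary solution. For $n=1$,

$$e_1=\tfrac12M+\tfrac12\langle Lu_1,u_1\rangle+2\langle f,u_1\rangle=\kappa/2 .$$

We differentiate in $R$ at fixed $\beta$, so that $R\,\partial_RS=2S$. The expansion is a Taylor expansion in $\epsilon$ with smooth dependence on $S$, and may be differentiated.

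The variational derivative of $\mathcal E$ at $u$ is $\epsilon^3(h_3-Lu_3)+O(\epsilon^4)$, and $\partial_Ru=-U'+O(\epsilon)$. Both are exponentially localized. Hence $d\mathcal E/dR=R^{n-3}(-2h_3+O(\epsilon))$, and

$$-2h_3=n\kappa S+(n-2)e_n .\tag{13}$$

This is the value of $h$ in the table. The constant $e_2$ is not needed.

### 3.2 Exact Solutions

Let $A$ be any radial function with $A-U(r-R)\to0$ uniformly as $R\to\infty$. Put

$$\mathcal L=(\nabla^2+\beta)^2+3A^2-1-\beta^2 .$$

For angular number $l$, let $\Lambda=l(l+n-1)$ and $q=\Lambda\epsilon^2$.

Choose radial cutoffs with $\chi_1^2+\chi_2^2=1$, varying on the scale $\sqrt R$, such that $\chi_1=1$ for $|x|\le\sqrt R$ and $\chi_1=0$ for $|x|\ge2\sqrt R$. Their commutators with $\nabla^2$ are $O(R^{-1/2})$ from $H^1$ to $L^2$.

On the support of $\chi_2$ the potential in $\mathcal L$ exceeds 1. On the support of $\chi_1$, conjugation by $r^{n/2}$ turns $\nabla^2$ into $\partial^2-q+O(R^{-1/2})(1+q)$. The last term is controlled by $\|(\partial^2-q)\psi\|\ge q\|\psi\|$. So, uniformly in $l$,

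$$\langle\mathcal L\phi,\phi\rangle\ge Q_q(r^{n/2}\chi_1\phi)+\|\chi_2\phi\|^2-o(1)\|\phi\|_{H^2}^2 .$$

We also have $\|\phi\|_{H^2}^2\le C(\langle\mathcal L\phi,\phi\rangle+C\|\phi\|^2)$. Statement 1 and the min–max principle now give the following, for every small $q_0>0$ and all sufficiently large $R$.

- **(i)** In a sector with $q\le q_0$, the spectrum below a fixed $c_0>0$ consists of at most one simple eigenvalue.
- **(ii)** In the sectors with $q\ge q_0$, $\mathcal L\ge c(q_0)>0$.

Let $\tilde A$ be the expansion truncated at order 20, with outer limit $\tilde A_\infty$. We seek

$$A=\tilde A+\eta+\phi,\qquad h=W'(\tilde A_\infty+\eta),$$

with $\eta\in\mathbb R$ and radial $\phi\in H^4$. The residual at $(\phi,\eta)=0$ vanishes for $r>3R/2$ and is $O(\epsilon^{19})$ in $L^2$. The linearization is

$$(\phi,\eta)\mapsto\mathcal L\phi+3\eta(\tilde A^2-\tilde A_\infty^2).$$

By (i), $\mathcal L$ has exactly one small radial eigenvalue, and its eigenfunction is asymptotic to $U'(r-R)$. Since $3\int(U^2-1)U'=-4\ne0$, the linearization has a uniformly bounded inverse.

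The second derivatives of the nonlinear map are $O(R^{d/2})$. The contraction principle therefore gives an exact solution with $\|\phi\|_{H^4}+|\eta|=O(\epsilon^{19})$, continuous in $(R,S)$. It is $C^1$-close to $U(r-R)$, so it vanishes at exactly one radius.

### 3.3 Linear Stability Analysis

In sector $l$ the Laplacian contains the extra term $-q(1+\epsilon x)^{-2}$. Treat $\epsilon$ and $q$ as independent, and expand the eigenvalue problem about the simple eigenpair $(0,U')$ of $L$. Each order is solvable with exponentially decaying coefficients. By symmetry, only even powers of $\epsilon$ occur in the eigenvalue.

Since $L_q=L-2qT+q^2$, the coefficient of $q$ is zero by (8), and the coefficient of $q^2$ is $\kappa/M$.

Truncation at total degree five gives an approximate eigenfunction with relative residual $O((\epsilon+q)^6)$. As $\mathcal L$ is self-adjoint, (i) shows that for $q\le q_0$,

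$$\mu_l=c_1\epsilon^2+c_2\epsilon^4+c_3\epsilon^2q+\frac\kappa Mq^2+O(\epsilon^6+q^3),\tag{14}$$

where the $c_i$ depend only on $S$. Two observations determine them.

First, differentiate the approximate stationary equation in $R$ at fixed $r$ and $\beta$. This gives $\mathcal L\,\partial_R\tilde A=\partial_R(h_3R^{-3})+O(\epsilon^6)$. Pairing with the approximate radial eigenfunction yields

$$\mu_0=-\frac2M\,\partial_R(h_3R^{-3})+O(\epsilon^5).$$

Hence $c_1=0$. By (13), $Mc_2/\kappa$ equals $\frac32-S$ for $d=2$ and $-2S$ for $d=3$.

Second, the translations $\partial_jA$ give $\mu_1=0$ exactly, at $\Lambda=n$. This fixes $c_3$, and (14) becomes

$$\mu_l=\frac{\kappa\epsilon^4}M(\Lambda-n)\left(\Lambda-\frac{Mc_2}{n\kappa}\right)+O(\epsilon^6+q^3).\tag{15}$$

These are the rates in the table.

If $S$ is outside the closed range, $\mu_0$ or $\mu_2$ is negative. If $S$ is inside the open range, then $\mu_0>0$. For $l\ge2$, the main term of (15) is then at least $cq^2$ and the error is $O(q^3)$, so $\mu_l>0$ provided $q\le q_0$ and $q_0$ is small. The remaining sectors are covered by (ii). Thus $\mathcal L\ge0$, its kernel consists of the $d$ translations, and the rest of its spectrum is separated from zero.

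### 3.4 Consequences

To obtain nonlinear stability, write a nearby solution as $A(\cdot-\xi(t))+\phi$, with $\phi$ in the spectral complement of the kernel. As $H^2$ is an algebra for $d\le3$,

$$|\dot\xi|+\|\dot\phi+\mathcal L\phi\|_{H^2}\le C\left(|\xi|+\|\phi\|_{H^2}\right)\|\phi\|_{H^2} .$$

The linear semigroup decays exponentially on the complement. For small data, Duhamel's formula then shows that $\phi$ decays and $\xi$ converges, both exponentially. This completes statement 2.

For statement 3, fix $\beta$ and vary $S$, with $R^2=\kappa S/[M(\beta_c-\beta)]$.

For $d=2$, the signal $h$ changes sign between $S=\frac14$ and $S=\frac34$. It therefore vanishes at some $S=\frac12+O(R^{-2})$, which lies in the stable range. The relaxation rates of this phase soliton are $\kappa(l^2-1)^2/(MR^4)$ to leading order.

For $d=3$ and $S<0$, we have $h/h_*=\sqrt{6/|S|}+o(1)$. The intermediate value theorem gives the stated bubble and its threshold.

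## 4 The Degenerate Optical Parametric Oscillator

### 4.1 Model and Scales

With a resonant pump $A_0$, a signal $A_1$, a seed $F_s$ and fixed $\gamma_0,a_0>0$, the mean-field equations are

$$\partial_\tau A_0=\gamma_0(E-A_0-A_1^2+ia_0\nabla^2A_0),$$
$$\partial_\tau A_1=-(1+i\omega)A_1+A_0\bar A_1+i\nabla^2A_1+F_s .$$

Fix a stable solution $A$ from Sect. 3, with its $\beta$ and $h$. For small $\nu>0$, rescale space so that $\nabla^2\to\nu\nabla^2$, and set

$$t=\tfrac12\nu^2\tau,\qquad\omega=-\nu\beta,\qquad E=1+\tfrac12\nu^2(1+\beta^2),\qquad F_s=\nu^3h/\sqrt8,$$
$$A_1=\nu Z/\sqrt2,\qquad Z=X+i\nu Y,\qquad A_0=E+\tfrac12\nu^2B .$$

With $\mathcal T=\nabla^2+\beta$, the equations become exactly

$$\begin{aligned}\partial_tX&=(1+\beta^2)X-2\mathcal TY+\mathrm{Re}(B\bar Z)+h,\\ \tfrac12\nu^2\partial_tY&=-(1+E)Y+\mathcal TX+\tfrac12\nu\,\mathrm{Im}(B\bar Z),\\ \tfrac1{2\gamma_0}\nu^2\partial_tB&=-(1-ia_0\nu\nabla^2)B-Z^2 .\end{aligned}\tag{16}$$

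At $\nu=0$ they reduce to (1).

### 4.2 Stationary Solutions

Eliminate $B=-(1-ia_0\nu\nabla^2)^{-1}Z^2$. This inverse is bounded by 1 on $H^2$, and it converges in norm to the identity as a map $H^2\to L^2$.

The two remaining equations define a map of radial functions from $H^4\times H^2$ to $L^2\times H^2$, with the constants adjoined to each space. The map and its derivative are continuous down to $\nu=0$. At $(A,\mathcal TA/2)$ the derivative is invertible, because $\mathcal L$ is invertible on radial functions and $W''(A_\infty)\neq0$.

The implicit function theorem gives a stationary solution for small $\nu$. It is smooth by ellipticity, and $(X,Y,B)$ converges uniformly as $\nu\to0$.

### 4.3 Linear Stability Analysis

Consider the resolvent equations of the linearization of (16), with perturbations $(x,y,b)$, source $\varphi\in L^2$, and $\mathrm{Re}\,\lambda\ge-1$. Real and imaginary parts of $b$ are treated as separate components. The constants below are independent of $\nu$.

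The third equation gives $\|b\|\le C(\|x\|+\nu\|y\|+\|\varphi\|)$. Pair the first equation with $x$ and the second with $2y$. The terms containing $\mathcal T$ cancel in the real part of the sum, so $\|y\|\le C(\|x\|+\|\varphi\|)$. Adding the first pairing to the conjugate of the second then gives

$$\left|\lambda\|x\|^2+\nu^2\bar\lambda\|y\|^2\right|\le C(\|x\|^2+\|\varphi\|^2).$$

Hence $\|(x,y,b)\|\le C\|\varphi\|$ whenever $|\lambda|\ge C_1$. This region is connected and meets the resolvent set, so the resolvent exists and is bounded throughout it.

For $|\lambda|\le C_1$, eliminate $b$. What remains is an analytic family of operators from $H^2\times L^2$ to $H^{-2}\times L^2$. For sources in $L^2$, the first equation restores $y\in H^2$. As in Sect. 4.2, the family converges in norm as $\nu\to0$, uniformly in $\lambda$. Its limit is equivalent to $\lambda+\mathcal L$.

The operator Rouché theorem [16] states that the total multiplicity of the eigenvalues of an analytic Fredholm family, inside a contour on which it is invertible, is unchanged by a small analytic perturbation. The multiplicity in $\mathrm{Re}\,\lambda\ge-c$ is therefore $d$, for some $c>0$. The translations account for all of it.

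The Gearhart–Prüss theorem [17] states that a strongly continuous semigroup on a Hilbert space decays exponentially if its resolvent is bounded in the right half-plane. It applies on the spectral complement of the translations. This gives decay in $L^2$, and hence in the domain $H^2$ of the generator. The argument of Sect. 3.4 now proves statement 4.

## 5 Conclusions

Stable phase solitons exist in the real Swift–Hohenberg equation and in the DOPO near threshold. They are held by a balance between the tension and the bending stiffness of the domain boundary, as anticipated formally in [7]. A weak seed gives stable light bubbles in three dimensions, with the sharp threshold $h_*$.

The proof concerns structures of large radius, and does not cover the smallest solitons, whose opposite sides interact through their oscillating tails. For $d=3$ and $h=0$, statement 2 and the intermediate value theorem give bubbles of every large radius, with $S=O(R^{-2})$. By (15), all their shape modes are damped. Their radial rate is $O(R^{-6})$, and its sign is not determined here.
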